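# A short proof of the ½-approximation for continuous submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niazadeh, Roughgarden and Wang proved that a nonnegative continuous submodular function on $[0,1]^n$ can be maximized to within the optimal factor ½, without assuming coordinate-wise concavity. Their proof analyzes a zero-sum game for each coordinate through the geometry of a concave envelope. We show that it suffices to set each coordinate to the maximizer of a uniformly random convex combination of the two double-greedy objectives. The analysis consists of two short inequalities. It covers the cube and finite grids at once, so the polynomial-time version follows immediately.

## 1. The result

A function $F$ on $[0,1]^n$, or on a subgrid of it, is *submodular* if
$$F(x)+F(y)\ge F(x\vee y)+F(x\wedge y)\qquad\text{for all }x,y,$$
where $\vee$ and $\wedge$ are the coordinate-wise maximum and minimum. We want to maximize $F$ by querying its values.

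### Known results

For nonnegative submodular set functions, the randomized double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz [4] achieves ratio ½. Feige, Mirrokni and Vondrák [6] showed that no better constant is possible with polynomially many queries. This bound carries over to the cube through the multilinear extension. Ratio ⅓ was obtained on grids by Gottschalk and Peis [7] and on the cube by Bian, Mirzasoleiman, Buhmann and Krause [2].

The main theorem of Niazadeh, Roughgarden and Wang [11] closes this gap. For nonnegative continuous submodular $F$, they prove the following.

- Given exact oracles for univariate maximization and for concave envelopes of plane curves, a randomized algorithm returns $z$ with $2\,\mathbb E F(z)\ge\max F$ [11, Theorem 1].
- If $F$ is $C$-Lipschitz in each coordinate, then value queries and time $O(n^2/\varepsilon)$ suffice for $2\,\mathbb E F(z)\ge\max F-2C\varepsilon$ [11, Proposition 2].

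Other ½-approximations [1, 3, 5, 12], including the second algorithm of [11], require $F$ to be *DR-submodular*, that is, also concave in each coordinate. The online algorithm of [10] covers the general case by building on [11]. I know of no earlier proof of the general case simpler than that of [11].

### What is new

Let $S\subseteq[0,1]$ be a compact set containing $0$ and $1$, for example the whole interval or a finite grid.

> **Algorithm.** For $i=1,\dots,n$, draw a fresh uniform $\lambda\in[0,1]$, and let $z_i$ be the smallest $s\in S$ that maximizes
> $$\lambda\,F(z_1,\dots,z_{i-1},s,0,\dots,0)+(1-\lambda)\,F(z_1,\dots,z_{i-1},s,1,\dots,1).$$
> Return $z=(z_1,\dots,z_n)$.

The tie-breaking rule only ensures measurability. A limit of maximizers is a maximizer, so the smallest maximizer is lower semicontinuous in $(\lambda,z_1,\dots,z_{i-1})$.

**Theorem 1.**

**(a)** *If $F:S^n\to\mathbb R$ is continuous and submodular, then for every $x\in S^n$,*
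$$4\,\mathbb E F(z)\ \ge\ F(\mathbf 0)+2F(x)+F(\mathbf 1).$$
*In particular, $2\,\mathbb EF(z)\ge\max F$ whenever $F(\mathbf 0)+F(\mathbf 1)\ge0$.*

**(b)** *Let $F:[0,1]^n\to\mathbb R$ be submodular and $C$-Lipschitz in each coordinate, with $F(\mathbf 0)+F(\mathbf 1)\ge0$. Let $0<\varepsilon\le1$ and $m=\lceil n/\varepsilon\rceil$. On $S=\{0,\frac1m,\dots,1\}$, the algorithm uses $O(n^2/\varepsilon)$ value queries and arithmetic operations, and*
$$2\,\mathbb EF(z)\ \ge\ \max_{[0,1]^n}F-C\varepsilon .$$

This contains both guarantees of [11] stated above. The new contributions are the selection rule and its analysis. Section 2 is the entire proof and uses no result from the literature on submodular functions.

## 2. The proof

**Lemma 2.** *Let $g,k,h:S\to\mathbb R$ be continuous, with $g-k$ and $k-h$ nondecreasing. Let $Z_\lambda$ be the smallest maximizer of $f_\lambda=\lambda g+(1-\lambda)h$. If $\lambda$ is uniform on $[0,1]$, then for every $t\in S$,*
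$$\mathbb E\big[g(Z_\lambda)+2k(Z_\lambda)+h(Z_\lambda)\big]\ \ge\ g(0)+2k(t)+h(1).$$

*Proof.* Adding constants to $g,k,h$ changes nothing, so assume $g(0)=k(t)=h(1)=0$. Write $G,K,H$ for the values of $g,k,h$ at $Z_\lambda$, and put $A=\max g$ and $B=\max h$. The lemma is the sum of the two inequalities
$$2\,\mathbb E[G+H]\ \ge\ A+B, \tag{1}$$
$$\mathbb E[2K-G-H]\ \ge\ -(A+B). \tag{2}$$

*Proof of (1).* The functions $g-f_\lambda$ and $f_\lambda-h$ are nonnegative multiples of $g-h$, so they are nondecreasing. Hence, for every $\lambda$,
$$G\ge f_\lambda(Z_\lambda)-f_\lambda(0)\ge0,\qquad H\ge f_\lambda(Z_\lambda)-f_\lambda(1)\ge0. \tag{3}$$
In particular $h(Z_1)\ge0$, while $g(Z_1)=A$. So for $\lambda\ge\frac12$,
$$\lambda(G+H)\ \ge\ \lambda G+(1-\lambda)H\ \ge\ f_\lambda(Z_1)\ \ge\ \lambda A,$$
that is, $G+H\ge A$. Symmetrically, comparison with $Z_0$ gives $G+H\ge B$ for $\lambda\le\frac12$. Averaging over $\lambda$ gives (1).

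*Proof of (2).* Put $a=G-g(t)$ and $b=H-h(t)$. If $Z_\lambda\le t$, then $K\ge a$, because $g-k$ is nondecreasing. If $Z_\lambda\ge t$, then $K\ge b$, because $k-h$ is nondecreasing. Thus
$$2K\ \ge\ 2\min(a,b)\ =\ G+H-g(t)-h(t)-|a-b|. \tag{4}$$

Now consider
$$\psi(\lambda)=\max_{s\in S}\,\big(f_\lambda(s)-f_\lambda(t)\big)\ \ge\ 0 .$$
It is a maximum of affine functions of $\lambda$ with bounded slopes, so it is convex and Lipschitz. The affine function indexed by $s=Z_\lambda$ touches $\psi$ at $\lambda$ and has slope $a-b$. Hence $\psi'(\lambda)=a-b$ for almost every $\lambda$. A convex function falls to its minimum and then rises, so
$$\mathbb E|a-b|=\int_0^1|\psi'|=\psi(0)+\psi(1)-2\min\psi\ \le\ \big(B-h(t)\big)+\big(A-g(t)\big).$$
Taking expectations in (4) gives (2). ∎

**Proof of Theorem 1(a).** We use induction on $n$, the case $n=0$ being trivial. Write $x=(t,x')$ and put
$$g(s)=F(s,\mathbf 0),\qquad k(s)=F(s,x'),\qquad h(s)=F(s,\mathbf 1).$$
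For $s\le s'$ and $y\le y'$, submodularity at the points $(s',y)$ and $(s,y')$ says that
$$F(s',y)-F(s',y')\ \ge\ F(s,y)-F(s,y').$$
Since $\mathbf 0\le x'\le\mathbf 1$, both $g-k$ and $k-h$ are nondecreasing.

The algorithm sets $z_1=Z_\lambda$ and then runs on the submodular function $F(z_1,\cdot)$ of $n-1$ variables. By the induction hypothesis and then Lemma 2,
$$4\,\mathbb EF(z)\ \ge\ \mathbb E\big[g(z_1)+2k(z_1)+h(z_1)\big]\ \ge\ g(0)+2k(t)+h(1)=F(\mathbf 0)+2F(x)+F(\mathbf 1).\qquad∎$$

**Proof of Theorem 1(b).** Each of the $n$ steps makes $2(m+1)$ queries and finds the largest of $m+1$ numbers. Rounding a maximizer of $F$ down to a grid point $x$ loses at most $Cn/m\le C\varepsilon$. Apply part (a) to this $x$. ∎

## 3. Comparison and credit

The potential $F(\text{lower})+2F(\text{hybrid})+F(\text{upper})$ behind the induction is that of [4]. The monotonicity of $g-h$ and the bound $K\ge\min(a,b)$ appear in [11]. For $\lambda\in\{0,1\}$, inequality (3) appears in [7]. The identity $\psi'=a-b$ is the elementary convex case of the envelope theorem familiar in economics (see [8]). All of these are proved above.

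The difficulty in [11] is to find a distribution for one coordinate that works against every $t$. That proof has the following steps.

1. It splits into cases according to the order of the maximizers of $g$ and $h$.
2. It constructs a two-point distribution from the concave envelope of the curve $(g,h)$.
3. It shows that the points against which this distribution succeeds form a pentagon.
4. It removes the adversary's dominated strategies and shows that the pentagon covers the rest of the curve.
5. To obtain polynomial time, it approximates the maximizers and the envelope, tracks the errors through the game, and runs Graham's convex hull algorithm.

Here inequalities (1) and (2) replace steps 1–4. Step 5 reduces to rounding the optimum once, because Lemma 2 holds exactly on a grid.

The new rule also extends that of [4] directly. Let $S=\{0,1\}$, and suppose the marginal gains $p=g(1)-g(0)$ and $q=h(0)-h(1)$ are positive. The rule picks $1$ when $\lambda p>(1-\lambda)q$, which happens with the familiar probability $p/(p+q)$.

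## 4. Two complements

Neither of these is needed for Theorem 1.

### 4.1 The unbalanced guarantee

Mualem and Feldman [9] proved the following bound for set functions, and Buchbinder and Feldman [3] extended it to DR-submodular functions. Our proof gives it without any concavity assumption.

**Proposition 3.** *In the setting of Theorem 1(a), for every $\theta\in(0,1)$,*
$$\mathbb EF(z)\ \ge\ \theta^2F(\mathbf 0)+2\theta(1-\theta)F(x)+(1-\theta)^2F(\mathbf 1).$$

*Proof.* Use the notation of Lemma 2. For $\lambda\ge\theta$, since $H\ge0$,
$$\theta G+(1-\theta)H\ \ge\ \tfrac{\theta}{\lambda}\big(\lambda G+(1-\lambda)H\big)\ \ge\ \theta A.$$
Symmetrically, the left side is at least $(1-\theta)B$ for $\lambda\le\theta$. Hence
$$\mathbb E[\theta G+(1-\theta)H]\ \ge\ \theta(1-\theta)(A+B).$$
Adding $\theta(1-\theta)$ times (2) gives $\mathbb E[\theta^2G+2\theta(1-\theta)K+(1-\theta)^2H]\ge0$. The three weights sum to $1$, so the same induction applies. ∎

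### 4.2 The original algorithm

Theorem 1 of [11] is phrased as a statement about their particular algorithm. For completeness, we also prove that literal statement, without the pentagon.

With $S=[0,1]$ and $g,h,A,B$ as above, their rule for one coordinate is as follows. Take a maximizer $u$ of $g$ and a maximizer $\ell$ of $h$.

- If $u\le\ell$, choose $Z=\ell$.
- Otherwise consider the curve $r(s)=(g(s),h(s))$ for $\ell\le s\le u$. Its *envelope* is the north-east boundary of its convex hull, running from $r(\ell)$ to $r(u)$. Let $P=(A-c,B-c)$ be the point where the envelope meets the line of slope $1$ through $(A,B)$. Choose $Z$ at random from two values $s_1\le s_2$ in $[\ell,u]$ so that $\mathbb E\,r(Z)=P$.

If one of the two values has probability zero, we discard it and take $s_1=s_2$. Adding constants to $g$ and $h$ does not affect the rule.

**Proposition 4.** *Lemma 2 holds with this $Z$ in place of $Z_\lambda$. Hence, by the same induction, Theorem 1(a) holds for Algorithm 1 of [11].*

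*Proof.* Normalize as in Lemma 2, and let $G,K,H$ be the values at $Z$. As in (4), $K\ge\min(G-g(t),H-h(t))$. The argument for (3) applies to any maximizer, so $g(\ell)\ge0$ and $h(u)\ge0$. Therefore
$$\alpha:=A-g(\ell)\in[0,A],\qquad \beta:=B-h(u)\in[0,B].$$

If $u\le\ell$, then $\alpha+\beta=(g-h)(u)-(g-h)(\ell)\le0$, so $\alpha=\beta=0$. Whenever $\alpha\beta=0$, one of $r(\ell),r(u)$ equals $(A,B)$, and the rule gives $(G,H)=(A,B)$. Then $G,H,K\ge0$ and we are done.

Now let $\alpha,\beta>0$. The envelope lies on or above the chord from $r(\ell)$ to $r(u)$, so
$$c\ \le\ \frac{\alpha\beta}{\alpha+\beta}\ \le\ \frac{\alpha+\beta}{4}\ \le\ \frac{A+B}4 .$$
Thus $\mathbb E[G+H]=A+B-2c\ge2c$, and it remains to show $\mathbb EK\ge-c$.

The function $M(p,q)=\mathbb E\min(G-p,H-q)$ is concave and nonincreasing in each argument, and $\mathbb EK\ge M(r(t))$. For $s\ge s_2$, monotonicity of $g-h$ gives $M(r(s))=\mathbb EG-g(s)\ge-c$. For $s\le s_1$, it gives $M(r(s))=\mathbb EH-h(s)\ge-c$. This settles $t\notin(s_1,s_2)$. By concavity, it also shows that $M\ge-c$ on the segment from $r(s_1)$ to $r(s_2)$.

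Finally let $s_1<t<s_2$. By monotonicity of $g-h$, we can write $r(t)=Q+(\delta,\delta)$ with $Q$ on that segment. The convex hull has a supporting line at $P$ with a nonnegative outer normal. Since $\mathbb E\,r(Z)=P$, this line contains $r(s_1)$ and $r(s_2)$, and hence $Q$. So $\delta\le0$, and $M(r(t))\ge M(Q)\ge-c$. ∎
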